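\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}
\title{Guaranteed Reach for Higgs Compositeness\\ at the Energy Frontier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Executive Summary}

Future colliders are expected to test whether the Higgs boson is composite, and
to tighten the constraints on naturalness~\cite{Snowmass}. The projections
behind both statements set unknown coefficients to one. This paper replaces
that step by an inequality.

Consider a Goldstone Higgs with decay constant $f$, and let $\Lambda$ be the
width in momentum of its form factor with two $W$ bosons, Eq.~\eqref{eq:Lambda}.
Higgs couplings measure $\xi=v^2/f^2$, and fermion-pair production measures the
oblique parameter $\mathsf W$. At leading order in the Standard Model (SM)
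couplings and in the effective theory, we show that
\begin{equation}
\boxed{\ \Lambda\ \ge\ \frac{m_W}{(\xi\,\mathsf W)^{1/4}}\ }
\label{eq:main}
\end{equation}
The main features of the result are as follows.
\begin{itemize}
\item It holds for any number of resonances, with any masses, widths and
couplings. It uses neither the Weinberg sum rules nor the sign of the form
factor.
\item It is close to optimal. For a non-negative form factor the coefficient
rises from $1$ to $1.06$, while a flat extra dimension gives $1.31$.
\item It gives a no-lose theorem for naturalness in these models. The tuning due
to the $W$ loop alone is at least $4.7\times10^{-3}/\sqrt{\xi\mathsf W}$.
\item For a non-negative form factor we also find an optimal relation,
$C_W\le\sqrt{2C_\phi C_{2W}}$, among the three Wilson coefficients that drive
the projections.
\end{itemize}
Published sensitivities to $\xi$ and $\mathsf W$ then give the following reach.

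\head{Near term: the HL-LHC.} Agreement with the SM would imply
$\Lambda\gtrsim1.9$~TeV, with only mild tuning required.

\head{Next stage: a Higgs factory.} FCC-ee would raise this to about $5.6$~TeV,
and require tuning at the 4\% level.

\head{Long term: a multi-TeV collider.} Adding FCC-hh gives about $8.5$~TeV.
Adding a 10~TeV muon collider gives more than $12$~TeV, which exceeds its
collision energy, and requires tuning below 1\%.

\section{Introduction}

Earlier work relating collider data to Higgs compositeness falls into three
groups.
\begin{enumerate}
\item \emph{Power counting.} The strong sector is described by one mass $m_*$
and one coupling $g_*$~\cite{SILH}. This underlies the Snowmass
projections~\cite{Snowmass}, the muon collider study~\cite{Chen}, the 2026
update~\cite{Armadillo} and the recent CMS limits~\cite{CMS}. The
proportionality factors are model dependent, so the contours do not exclude
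every model with a given compositeness scale.
\item \emph{Parametrized form factors.} The Higgs potential is an integral of
form factors~\cite{Das,ACP}. These can be saturated by a few
resonances~\cite{MSS,PR} or fitted to data. A recent fit of the top-Higgs form
factor finds that SM-like HL-LHC data would still allow top-loop tuning of only
8\%~\cite{BBW}. Such results depend on the chosen family of functions.
\item \emph{Dispersion relations.} Spectral representations of $\hat S$ for a
composite Higgs are given in Refs.~\cite{OR,CS}. The parameters $\mathsf W$ and
$\mathsf Y$~\cite{BPRS} are known to be positive~\cite{CCMS,MRR}, and a nonzero
$\mathsf W$ bounds the scale of new effects from above~\cite{CMR}. In QCD,
Witten's inequality~\cite{Witten} has been used to constrain chiral
coefficients~\cite{CLT}, and current correlators have been included in the
bootstrap~\cite{AKR}.
\end{enumerate}
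We use the formalism of the second and third groups. To our knowledge, that work
does not turn a null measurement into a spectrum-independent lower bound on the
compositeness scale. The key observation is that $\mathsf W$ limits only the
vector spectral function, and that this one-sided information is enough.

Section~\ref{sec:theory} defines the scale to be bounded, and
Section~\ref{sec:methods} sets up the method. Section~\ref{sec:bounds} states
and proves the bounds. Section~\ref{sec:reach} applies them to colliders.

\section{Theoretical guidance \& motivation}\label{sec:theory}

\subsection{Composite Higgs}

We take a unitary, Lorentz-invariant sector with the breaking pattern
$SO(5)\to SO(4)$. Other cosets are treated in Sec.~\ref{sec:other}. The SM gauge
fields couple to conserved currents of this sector, and the light fermions are
elementary. We work at leading order in the SM couplings.

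Let $x=Q^2$ be the Euclidean momentum squared. Let $\Pi_L$, $\Pi_R$ and $\Pi_A$
be the transverse correlators of the $SU(2)_L$, $SU(2)_R$ and broken currents.
The Goldstone pole gives $\Pi_A(0)=f^2/2$, while $\Pi_L(0)=\Pi_R(0)=0$. In a
vacuum with $\sin^2\theta=\xi$, the transverse kernel of the field $gW^a_\mu$ is
$x/g^2+\Pi(x;\theta)$, where~\cite{ACP,CS}
\begin{equation}
\Pi(x;\theta)=\cos^4\!\tfrac\theta2\,\Pi_L+\sin^4\!\tfrac\theta2\,\Pi_R
+\tfrac12\sin^2\!\theta\,\Pi_A
=\Pi_L+\tfrac12|H|^2F(x)+O(\theta^4).
\label{eq:kernel}
\end{equation}
Here $|H|^2=f^2\theta^2/2$ and
\begin{equation}
F(x)=\frac{2}{f^2}\big[\Pi_A(x)-\Pi_L(x)\big],\qquad F(0)=1 .
\end{equation}
Thus $F$ is the form factor of the $|H|^2W^2$ vertex at zero Higgs momentum. An
elementary Higgs has $F\equiv1$. We define the compositeness scale as the width
of this form factor,
\begin{equation}
\Lambda^2=\int_0^\infty|F(x)|\,dx .
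\label{eq:Lambda}
\end{equation}
For a dipole $F=(1+x/m^2)^{-2}$ this gives $\Lambda=m$.

In vector-like gauge theories $F\ge0$ at all Euclidean momenta. This is Witten's
inequality~\cite{Witten}; see Ref.~\cite{MSS} for the composite Higgs case. We
say explicitly whenever we assume it.

\subsection{Naturalness}

The $W$ loop generates the potential
\begin{equation}
V(\theta)=\frac92\int\!\frac{d^4Q}{(2\pi)^4}
\ln\!\Big[\frac{Q^2}{g^2}+\Pi(Q^2;\theta)\Big]
=\text{const}+\frac{9g^2}{32\pi^2}\int_0^\infty\!\Pi(x;\theta)\,dx+O(g^4).
\label{eq:V}
\end{equation}
By Eq.~\eqref{eq:kernel}, the coefficient of $|H|^2$ is
$\delta m_H^2=(9g^2/64\pi^2)\int F\,dx$. For $F\ge0$ this is the SM quadratic
divergence with cutoff $\Lambda$. Dividing by $m_h^2/2$ gives the usual measure
of tuning,
\begin{equation}
\Delta=\frac{9g^2}{32\pi^2}\,\frac{\Lambda^2}{m_h^2}.
\label{eq:Delta}
\end{equation}
If $F$ changes sign, $\delta m_H^2$ is the difference of two positive integrals
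and $\Delta$ measures their sum. In that case we count the cancellation between
different momentum regions as part of the tuning.

\section{Methods}\label{sec:methods}

\subsection{Spectral representation}

Write $u_s(x)=x/(s+x)$. The K\"all\'en--Lehmann representation is
\begin{equation}
\Pi_i(x)=\Pi_i(0)+k_i\,x+\int_{s>0}\rho_i(ds)\Big[u_s(x)-\frac{x}{s+\mu^2}\Big],
\qquad \rho_i\ge0 ,
\label{eq:KL}
\end{equation}
where $\mu$ is a subtraction scale. We assume
$\int\rho_i(ds)/(s+\mu^2)^2<\infty$. This holds for a sector that is conformal
or asymptotically free in the ultraviolet, where $\rho_i$ tends to a constant
density. With $\sigma_i=2\rho_i/f^2$ we obtain
\begin{equation}
F(x)=1+b\,x+\int(\sigma_A-\sigma_L)(ds)\Big[u_s(x)-\frac{x}{s+\mu^2}\Big].
\label{eq:class}
\end{equation}
The real constant $b$ and the measure $\sigma_A\ge0$ are left arbitrary.

To allow for massless states, split $\sigma_L=\sigma_1+\sigma_2$ into any two
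non-negative parts, and set
\begin{equation}
\epsilon=\int\sigma_1(ds),\qquad w=\int\frac{\sigma_2(ds)}{s^2}.
\label{eq:ew}
\end{equation}
We require $\epsilon<1$ and $0<w<\infty$. Bounds 1 and 2 below are exact
consequences of Eqs.~\eqref{eq:class} and \eqref{eq:ew}.

\subsection{Matching to observables}\label{sec:match}

The relevant operators are
\begin{equation}
\frac{C_\phi}{2}\big(\partial_\mu|H|^2\big)^2
+\frac{ig\,C_W}{2}\big(H^\dagger\sigma^a\overleftrightarrow{D}_{\!\mu}H\big)
D_\nu W^{a\mu\nu}
-\frac{g^2C_{2W}}{2}\big(D_\mu W^{a\mu\nu}\big)^2 ,
\end{equation}
together with the hypercharge analogues $C_B$ and $C_{2B}$. Signs are such that
\[
\hat S=m_W^2(C_W+C_B),\qquad \mathsf W=g^2m_W^2C_{2W},\qquad
\mathsf Y=g'^2m_W^2C_{2B}.
\]
The Goldstone symmetry fixes $C_\phi$, and expanding Eq.~\eqref{eq:kernel} in
$x$ gives the other two:
\begin{equation}
C_\phi=\frac1{f^2},\qquad C_W=-\frac12F'(0),\qquad
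C_{2W}=\int\frac{\rho_L(ds)}{s^2}.
\end{equation}
This is leading-order matching. It neglects the loop of the Higgs doublet
itself, which we restore in Sec.~\ref{sec:reach}. At this order we take
$\sigma_1=0$, so that $\epsilon=0$, $w=2C_\phi C_{2W}$ and
\begin{equation}
\sqrt{2/w}=(C_\phi C_{2W})^{-1/2}=\frac{2m_W^2}{\sqrt{\xi\mathsf W}} .
\label{eq:dict}
\end{equation}
Power counting identifies this combination with $m_*^2$.

Two other natural inputs give no bound on $\Lambda$ by themselves. Any rational
$F$ with $F(0)=1$, $F(\infty)=0$ and simple poles at $x=-s_k<0$ can be written
\begin{equation}
F(x)=\sum_k\frac{r_ks_k}{s_k+x}=1-\sum_kr_k\,u_{s_k}(x).
\label{eq:rational}
\end{equation}
It has the form \eqref{eq:class}, with positive $r_k$ assigned to $\sigma_L$ and
negative $r_k$ to $\sigma_A$. Both Weinberg sum rules hold if $F=O(x^{-2})$.
\begin{itemize}
\item \emph{A limit on $C_W$.} The function
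$F=(1+x\sum_k1/s_k)/\prod_k(1+x/s_k)$ with three poles is positive and has
$C_W=0$. Scaling down the $s_k$ at fixed $f$ sends $\Lambda$ to zero.
\item \emph{A limit on resonance masses.} The function
$F=\prod_{k=1}^n(1+x/s_k)^{-1}$, with all $s_k$ just above $M^2$, has
$\Lambda^2\simeq M^2/(n-1)$.
\end{itemize}

\subsection{Positive functionals}

Let $\ell$ be a finite signed measure on a bounded part of $[0,\infty)$, and
write $\ell[G]$ for the integral of $G$ against it. Suppose that
$\ell[1]=\ell[x]=0$ and $\ell[u_s]\ge0$ for all $s>0$. For bounded $x$, the
bracket in Eq.~\eqref{eq:class} is bounded by a constant times
$(s+\mu^2)^{-2}$. We may therefore exchange the integrals, which gives
\begin{equation}
\ell[F]=\int(\sigma_A-\sigma_L)(ds)\,\ell[u_s]\ \ge\
-\int\sigma_L(ds)\,\ell[u_s].
\label{eq:pos}
\end{equation}
Both unknowns, $b$ and $\sigma_A$, have dropped out. It remains to choose $\ell$
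well.

\section{Bounds on Higgs Compositeness}\label{sec:bounds}

\subsection{The form factor and the Wilson coefficients}

\head{Bound 1.} \emph{Suppose $F\ge0$, and let $y=\sqrt{(1-\epsilon)/w}$. Then}
\begin{equation}
F(x)\ \ge\ (1-\epsilon)\,(1-x/y)^2\qquad\text{\emph{for }}0\le x\le y .
\label{eq:B1}
\end{equation}

The argument is a spectral version of Glaeser's inequality for non-negative
functions~\cite{Glaeser}. For $0<x<y$ take
$\ell[G]=G(x)-(1-x/y)G(0)-(x/y)G(y)$. Then
\[
0\le\ell[u_s]=\frac{x(y-x)}{(s+x)(s+y)}\le
\min\Big\{1-\frac xy,\ \frac{x(y-x)}{s^2}\Big\}.
\]
Use the first upper bound against $\sigma_1$ and the second against $\sigma_2$.
Equation~\eqref{eq:pos} becomes
\[
F(x)\ge(1-x/y)(1-\epsilon-wxy)+(x/y)F(y).
\]
Since $F(y)\ge0$ and $wy^2=1-\epsilon$, this proves Eq.~\eqref{eq:B1}.

For $\epsilon=0$ the two sides of Eq.~\eqref{eq:B1} agree at $x=0$, so
$F'(0)\ge-2\sqrt w$. In terms of Wilson coefficients,
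\begin{equation}
C_W\ \le\ \sqrt{2\,C_\phi\,C_{2W}} .
\label{eq:CW}
\end{equation}
The same argument applies to hypercharge if $\Pi_A-\Pi_R\ge0$, because the extra
$U(1)$ current in hypercharge only increases $C_{2B}$. Adding the two results,
\begin{equation}
\hat S\ \le\ \sqrt{\xi/2}\,\Big(\sqrt{\mathsf W}+\frac g{g'}\sqrt{\mathsf Y}\Big).
\end{equation}
A positive $\hat S$ from the resonances must therefore come with a definite
minimum signal in Higgs couplings and fermion pairs.

For $\epsilon=0$, Eqs.~\eqref{eq:B1} and \eqref{eq:CW} are optimal, even if both
Weinberg sum rules are imposed. To see this, take
\[
F=\frac{(1-x/y)^2}{\prod_{k=1}^4(1+x/s_k)},\qquad s_k=\eta^ky,\qquad
\eta\to\infty .
\]
The residues are $r_k=(1+s_k/y)^2\prod_{j\ne k}s_j/(s_j-s_k)$, which are
positive for $k=1,3$. Hence $w=r_1/s_1^2+r_3/s_3^2\to1/y^2$. At the same time
$F\to(1-x/y)^2$ on bounded sets and $F'(0)\to-2/y$.

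\subsection{The compositeness scale}

\head{Bound 2.} \emph{Every $F$ of the form \eqref{eq:class} satisfies}
\begin{equation}
\Lambda^2\ \ge\ \kappa\,(1-\epsilon)^{3/2}\sqrt{2/w}
\label{eq:B2}
\end{equation}
\emph{with $\kappa=1/2$. If $F\ge0$, it holds with $\kappa=9/16$.}

\medskip
With Eq.~\eqref{eq:dict}, the first statement is Eq.~\eqref{eq:main}. The proof
takes $\ell$ to be the error of a Gauss--Radau quadrature rule and sends the
number of nodes to infinity. The limiting rule, with nodes at Bessel zeros, is
of the type studied in Ref.~\cite{FO}. We may assume $\Lambda<\infty$. In Steps
1--3, $x$ and $s$ are dimensionless.

\head{Step 1: the quadrature rule.}
Let $n\ge1$, $N=n+1$ and $X=4N^2$. The Jacobi polynomial of degree $n$,
orthogonal on $[0,X]$ with weight $x$, is
\begin{equation}
q_n(x)={}_2F_1\!\Big(-n,n+2;2;\frac xX\Big)
=\sum_{k=0}^n\frac{(-x/4)^k}{k!\,(k+1)!}\prod_{j=1}^k\Big(1-\frac{j^2}{N^2}\Big).
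\label{eq:q}
\end{equation}
Call its zeros $x_k\in(0,X)$. The Radau rule (Ref.~\cite{AS}, 25.4.31) states
that
\begin{equation}
\ell_n[G]=\int_0^X\!G\,dx-4\,G(0)-\sum_{k=1}^nc_k\,G(x_k),\qquad
c_k=\frac{4(1-x_k/X)}{P_n(2x_k/X-1)^2}>0,
\label{eq:radau}
\end{equation}
vanishes on polynomials of degree at most $2n$. Here $P_n$ is the Legendre
polynomial. In particular, $\ell_n[1]=\ell_n[x]=0$ and $\int_0^Xq_n^2\,dx=4$.

Define $\psi_n(s)=\ell_n[u_s]$. The function
$u_s(x)\,[1-q_n(x)^2/q_n(-s)^2]$ is a polynomial of degree $2n$, so $\ell_n$
annihilates it. Also, $u_sq_n^2$ vanishes at $0$ and at every $x_k$. Therefore
\begin{equation}
\psi_n(s)=\frac1{q_n(-s)^2}\int_0^X\!\frac{x\,q_n(x)^2}{s+x}\,dx
=\frac1{q_n(-s)^2}\Big[4-s\int_0^X\!\frac{q_n(x)^2}{s+x}\,dx\Big].
\label{eq:psin}
\end{equation}
Equation~\eqref{eq:q} gives $q_n(-s)\ge1+3s/32$, so
\begin{equation}
0\le\psi_n(s)\le4\,(1+3s/32)^{-2}.
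\label{eq:dom}
\end{equation}

\head{Step 2: the limit.}
By Eq.~\eqref{eq:q}, $q_n(x)\to q(x)=2J_1(\sqrt x)/\sqrt x$ uniformly on bounded
complex sets. With $p=\sqrt s$, two standard Bessel integrals~\cite{GR} give
\begin{equation}
\int_0^\infty\!q^2\,dx=8\int_0^\infty\!\frac{J_1(z)^2}{z}\,dz=4,\qquad
\int_0^\infty\!\frac{x\,q^2}{s+x}\,dx=8\,I_1(p)K_1(p).
\label{eq:bessel}
\end{equation}
Apply Fatou's lemma to the last integral in Eq.~\eqref{eq:psin}, and use
$q(-s)=2I_1(p)/p$. The result is
\begin{equation}
\limsup_{n\to\infty}\psi_n(s)\ \le\ \psi(s)\equiv2p^2\,\frac{K_1(p)}{I_1(p)} .
\label{eq:psi}
\end{equation}
We have $\psi\le4$, since $8I_1K_1\le4$ and $q(-s)\ge1$.

\head{Step 3: the maximum of $s^2\psi$.}
Let $\varphi(p)=s^2\psi(s)=2p^6K_1/I_1$. The Wronskian of $I_1$ and $K_1$ gives
\[
\frac{d\ln\varphi}{d\ln p}=6-\frac1{I_1(p)K_1(p)} .
\]
The product $I_1K_1$ is decreasing by Eq.~\eqref{eq:bessel}, so $\ln\varphi$ is
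concave in $\ln p$. The tabulated values are
\[
I_1(2.8)=3.30106,\quad K_1(2.8)=0.051113,\quad
I_1(2.9)=3.61261,\quad K_1(2.9)=0.045286 .
\]
The slope is thus $0.073$ at $p=2.8$ and negative at $p=2.9$, and
$\varphi(2.8)=14.923$. By concavity,
\begin{equation}
s^2\psi(s)\le14.924\,(2.9/2.8)^{0.074}<\lambda\equiv14.97 .
\label{eq:lambda}
\end{equation}

\head{Step 4: non-negative form factors.}
Let $t>0$ have the dimension of mass squared. Apply Eq.~\eqref{eq:pos} to the
functional $G\mapsto t\,\ell_n[G(t\,\cdot)]$:
\begin{equation}
\int_0^{tX}\!F\,dx-t\sum_kc_kF(tx_k)\ \ge\ 4t-R_n(t),\qquad
R_n(t)=t\int\sigma_L(ds)\,\psi_n(s/t).
\label{eq:master}
\end{equation}
The majorant in Eq.~\eqref{eq:dom} is integrable against $\sigma_L$. Fatou's
lemma and Eqs.~\eqref{eq:psi} and \eqref{eq:lambda} then give
\begin{equation}
\limsup_{n\to\infty}R_n(t)\le t\int\sigma_L(ds)\,\psi(s/t)
\le4\epsilon t+\lambda wt^3 .
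\label{eq:R}
\end{equation}
If $F\ge0$, the left side of Eq.~\eqref{eq:master} is at most $\Lambda^2$. Hence
\begin{equation}
\Lambda^2\ge\max_{t>0}\big[4(1-\epsilon)t-\lambda wt^3\big]
=\frac{16}{3\sqrt{6\lambda}}\,(1-\epsilon)^{3/2}\sqrt{2/w}.
\label{eq:opt}
\end{equation}
The prefactor is $0.5627>9/16$. This proves the second statement.

\head{Step 5: form factors of either sign.}
The values $F(tx_k)$ can no longer be dropped. Instead we smear them, by
averaging Eq.~\eqref{eq:master} uniformly over $|\ln(t/t_0)|\le1/2$. The left
side becomes $\int_0^\infty F\,(U_n-D_n)\,dx$. Here $U_n(x)\in[0,1]$ is the
fraction of the averaging range on which $tX>x$, and
\begin{equation}
D_n(x)=\sum_{k:\ |\ln(x/t_0x_k)|\le1/2}\frac{c_k}{x_k}.
\end{equation}

\emph{(a) The $D_n$ are uniformly bounded.} Put $y=x/t_0$ and consider
\[
G_y(x')=\frac{x'y^2}{(x'+y)(x'+2y)(x'+3y)}
=\tfrac12u_y(x')-u_{2y}(x')+\tfrac12u_{3y}(x').
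\]
Equation~\eqref{eq:dom} gives $\ell_n[G_y]\ge-4$, so
$\sum_kc_kG_y(x_k)\le4+y\int_0^\infty G_1$. The function $G_y$ is positive, and
it exceeds a fixed constant on the window $|\ln(x'/y)|\le1/2$. Thus
$D_n\le\text{const}\cdot(1+1/y)$. Since $\sum_k1/x_k=-q_n'(0)<1/8$, every node
exceeds $8$. A window containing a node therefore has $y>4$, which proves (a).

\emph{(b) The $D_n$ converge.} By Hurwitz's theorem $x_k\to j_k^2$, where $j_k$
are the positive zeros of $J_1$. The Mehler--Heine formula
$P_n(1-z^2/2n^2)\to J_0(z)$, uniform for bounded $z$~\cite{Szego}, gives
$c_k\to4/J_0(j_k)^2$. So $U_n\to1$ and $D_n\to D$ almost everywhere. The limit
$D$ is the sum of
\[
d_k=\frac4{j_k^2J_0(j_k)^2}
\]
over the $j_k$ in an interval whose endpoints have ratio $e^{1/2}$.

\emph{(c) The limit obeys $0\le D\le2$.} The function $\chi=\sqrt z\,J_1(z)$
solves $\chi''+(1-3/4z^2)\chi=0$. Sturm comparison gives $j_{k+1}-j_k>\pi$. The
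quantity $\chi'^2+(1-3/4z^2)\chi^2$ has derivative $3\chi^2/2z^3\ge0$, and
equals $j_kJ_0(j_k)^2$ at $z=j_k$. Using $j_1=3.8317$ and $J_0(j_1)=-0.40276$,
we get $j_kJ_0(j_k)^2>0.62$. Hence $d_k<6.46/j_k$.

Now $j_2=7.0156>e^{1/2}j_1$. An interval containing $j_1$ therefore contains no
other zero, and there $D=d_1<1.69$. In any other interval the first zero is at
least $j_2$, and each later zero has
$1/j_k<\pi^{-1}\ln(j_k/j_{k-1})$. Thus
\[
D<6.46\,\Big(\frac1{j_2}+\frac1{2\pi}\Big)<1.96 .
\]

By (a) and (b), dominated convergence applies to the averaged left side of
Eq.~\eqref{eq:master}. On the right, $R_n$ is uniformly bounded over the
averaging range, so Eq.~\eqref{eq:R} may be averaged as well. Since $|1-D|\le1$
by (c),
\begin{equation}
\Lambda^2\ \ge\ \int_0^\infty\!F\,(1-D)\,dx\ \ge\
4(1-\epsilon)\,a_1t_0-\lambda w\,a_3t_0^3 ,
\end{equation}
with $a_1=2\sinh\frac12=1.04219$ and $a_3=\frac23\sinh\frac32=1.41952$.
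Maximizing over $t_0$ multiplies Eq.~\eqref{eq:opt} by
$(a_1^3/a_3)^{1/2}>0.892$. Finally, $0.892\times9/16>1/2$. This completes the
proof of Bound 2.

\subsection{Comparison with an extra dimension}

Consider an $SO(5)$ gauge field on a flat interval of length $L$, with coupling
$g_5$ and the symmetry broken to $SO(4)$ at the far end. The boundary
correlators are $\Pi_L=Q\tanh(QL)/g_5^2$ and $\Pi_A=Q\coth(QL)/g_5^2$. This
gives $f^2=2/(g_5^2L)$, $C_{2W}=L^3/(3g_5^2)$ and
\[
F=\frac{2QL}{\sinh2QL},\qquad w=\frac{L^4}3,\qquad
\Lambda^2=\frac{7\zeta(3)}{4L^2}=0.859\,\sqrt{2/w}.
\]
The best possible $\kappa$ is therefore at most $0.859$. No argument can improve
Bound 2 by more than 32\% in $\Lambda$, or 24\% when $F\ge0$. We have not
determined the optimal constant.

\subsection{Other cosets and finite energies}\label{sec:other}

The proof uses only Eq.~\eqref{eq:class}, so it extends to any coset with a
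vacuum $\theta=0$ that preserves $SU(2)_L$. In another vacuum $\theta$, let
$\Pi(x;\theta)$ be the correlator averaged over the three gauged currents, and
define $v_\theta$ by $\Pi(0;\theta)=v_\theta^2/4$. Equation~\eqref{eq:KL} holds
in each vacuum. Hence
\[
F_\theta(x)=\frac4{v_\theta^2}\big[\Pi(x;\theta)-\Pi(x;0)\big]
\]
has the form \eqref{eq:class}, and Bounds 1 and 2 hold for it with $f^2$
replaced by $v_\theta^2/2$. If $F_\theta\ge0$, Eq.~\eqref{eq:V} gives at leading
order
\begin{equation}
V(\theta)-V(0)\ \ge\ \frac{81g^2}{2048\pi^2}\,
\frac{v_\theta^3}{\sqrt{2C_{2W}}} .
\end{equation}
This puts a lower bound on the energy with which gauge loops align the
vacuum~\cite{Peskin}.

The low-energy expansion can also be avoided. At spacelike momentum $x_0$, the
sector contributes $A=\int\rho_L(ds)/(s+x_0)^2$ to $-d(g^{-2})/dx_0$, including
all light states. The inequalities $\psi\le4$ and $s^2\psi\le\lambda$ imply
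$(s+x_0)^2\psi(s/t)\le(\sqrt\lambda\,t+2x_0)^2$. For $F\ge0$, Step 4 then gives
\begin{equation}
\Lambda^2\ \ge\ \max_{t>0}\ t\,\Big[4-\frac{2A}{f^2}
\big(\sqrt\lambda\,t+2x_0\big)^2\Big].
\end{equation}
This form needs only $f$ and the running of $g$ at one momentum.

\section{Reach of Future Colliders}\label{sec:reach}

Table~\ref{tab:reach} inserts published 95\% CL sensitivities into Bound 2. We
perform no new simulation or fit, and we inherit the assumptions of those
studies, including the validity of the effective theory at the energies probed.
The inputs are listed in Appendix~\ref{app}. The values of $\xi$ are older,
conservative ones. Since $\Lambda$ depends on the fourth root of the inputs,
halving either one raises it by 19\%.

\begin{table}[ht]
\centering
\caption{Lower bounds on $\Lambda$ and $\Delta$ implied by null results, at
leading order. The column for $\Delta$ does not assume $F\ge0$. We use
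$m_W=80.4$~GeV, $m_h=125.2$~GeV and $g^2=0.40$.}
\label{tab:reach}
\medskip
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Collider & $\xi$ & $\mathsf W$ & \multicolumn{2}{c|}{$\Lambda$ [TeV]} & $\Delta$\\
 & & & any $F$ & $F\ge0$ & \\
\hline\hline
HL-LHC                     & 0.08  & $4\times10^{-5}$ & 1.9  & 2.0  & 2.6\\
FCC-ee                     & 0.004 & $1\times10^{-5}$ & 5.6  & 6.0  & 23\\
FCC-ee + muon (3 TeV)      & 0.004 & $4\times10^{-6}$ & 7.1  & 7.5  & 37\\
FCC-ee + FCC-hh            & 0.004 & $2\times10^{-6}$ & 8.5  & 9.0  & 52\\
FCC-ee + muon (10 TeV)     & 0.004 & $4\times10^{-7}$ & 12.7 & 13.4 & 117\\
\hline
\end{tabular}
\end{table}

The Higgs doublet itself contributes a continuum of density
$\rho_H=1/96\pi^2$ to $\rho_L$. This is part of the SM prediction and not of
$\mathsf W$. Suppose it keeps its SM value up to $s_0$, and assign that part to
$\sigma_1$. Then
\[
\epsilon=\frac{2\rho_Hs_0}{f^2},\qquad
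w=\frac2{f^2}\Big(C_{2W}+\frac{\rho_H}{s_0}\Big).
\]
For $\sqrt{s_0}=3$~TeV in the first three rows and $10$~TeV in the last two,
this lowers $\Lambda$ by at most 3\%. The last row still has $\Lambda>12$~TeV
and $\Delta>100$.

These numbers have a different status from power-counting contours. For example,
diboson production at a 10~TeV muon collider probes
$C_W^{-1/2}\simeq45$~TeV~\cite{BFW}. That is larger than our bound, and it
remains a fair estimate for a generic model. It can be evaded, however, by a
cancellation between vector and axial states, as in Sec.~\ref{sec:match}. No
choice of spectrum evades Bound 2.

\section{Conclusion}

Higgs couplings and fermion-pair production together bound the compositeness
scale of a Goldstone Higgs, with a known coefficient and for every spectrum.
From the HL-LHC to a Higgs factory followed by a 10~TeV muon collider, the
guaranteed bound on the tuning grows by a factor of about 45. The bound uses
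only the $W$ loop, so it applies whether the top partners are colored or not.

The result has definite limits. It requires elementary light fermions. The
naturalness statement also does not apply when further weakly coupled fields
cancel the $W$ loop at order $g^2$, as gauginos or twin gauge
bosons~\cite{Twin} do. Within the stated class, tuning milder than about 1\%
implies a deviation from the SM that these two machines are projected to reach.

\appendix
\section{Sources for the Collider Inputs}\label{app}

\begin{center}
\begin{tabular}{l|l|l|l}
Input & Collider & Method & Reference\\
\hline
$\xi$ & HL-LHC & Higgs coupling to vector bosons & \cite{TTW}\\
$\xi$ & FCC-ee & Same, TLEP scenario & \cite{TTW}\\
\hline
$\mathsf W$ & HL-LHC & Drell--Yan & quoted in \cite{Chen}\\
$\mathsf W$ & FCC-ee & Twice the error of the S1 oblique fit & \cite{GSV}\\
$\mathsf W$ & FCC-hh & Charged Drell--Yan, 10 ab$^{-1}$ & \cite{Farina}\\
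$\mathsf W$ & Muon & Fermion pairs, rounded to one digit & \cite{Chen}\\
\hline
\end{tabular}
\end{center}

\end{document}
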